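\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}

\begin{document}
\title{\bf Exact threshold laws and magnetic response of the Schwinger effect in deformed $\mathrm{AdS}_5$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pair production in confining holographic models is studied analytically for an arbitrary warp factor with a convex logarithm. This class includes the quadratic, logarithmic and mixed deformations of $\mathrm{AdS}_5$, as well as the AdS soliton.
We prove that for every electric field between the two critical values there is exactly one circular world-sheet instanton. It has one negative mode, and no tunneling path through world-sheets of any shape or topology has a lower barrier.
Near the lower critical field its action is $\pi M^2/(E-E_s)-2\pi K+O(E-E_s)$, with $M$ and $K$ given by quadratures. The critical exponent is therefore one, and not the value two inferred earlier from numerical fits. At the upper critical field the exponent is shown to be two.
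The ordering of the three deformed models and the dependence of the action on the magnetic field, previously found numerically, are proved.
We then calculate the dependence of the one-loop prefactor on the magnetic field and find that a purely parallel field does change the rate. Near the upper critical field it enhances the rate by $\sqrt{1+B_\parallel^2/E_c^2}$ in every such background. This is the factor given by the DBI action, so the reported conflict between the string and brane approaches disappears there.
\end{abstract}
Keywords: Schwinger effect; AdS/QCD; Confinement; World-sheet instanton.

\section{Introduction}
A strong electric field makes the vacuum decay into charged pairs \cite{Schwinger}. The decay is a tunneling process, described semiclassically by a circular Euclidean trajectory \cite{AAM}. When the charges are quarks, the field must also work against the flux tube between them, and so the rate carries information about confinement. Heavy-ion collisions, in which strong electric and magnetic fields appear together, give a further reason to study it.

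Gauge/gravity duality turns this problem into a geometric one. In the proposal of Semenoff and Zarembo \cite{SZ}, the circular trajectory bounds a string world-sheet and lies on a probe brane at a finite radial position. Confining backgrounds have two critical fields \cite{SYconf,SYuniv}. No pairs are created below $E_s$, and the barrier disappears at $E_c$. Magnetic fields were included in the classical action by a Lorentz transformation \cite{SYB}; see also \cite{BKR}. Recent studies extend the potential analysis to further geometries \cite{recent1,recent2}.

Much less is known about the instanton itself. Explicit world-sheets are available in pure AdS \cite{SZ} and have been applied to AdS with a hard wall \cite{GKZ}, while smooth confining geometries have been treated numerically. For the AdS soliton, Kawai, Sato and Yoshida \cite{KSY,KSYrev} fitted the action to $(E-E_s)^{-\gamma_s}$ and $(E_c-E)^{\gamma_c}$. They reported $\gamma_s=\gamma_c=2$ and proposed that these exponents are universal.

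Masoumi, Shahkarami and Charmchi \cite{MSC} considered the three deformed $\mathrm{AdS}_5$ models of \cite{HHY}. They found numerically that the rate is largest for the quadratic deformation and smallest for the mixed one. They also found that a perpendicular magnetic field suppresses the rate, and that a parallel field can at most undo this suppression. In particular, a purely parallel field had no effect. They pointed out that this conflicts with the enhancement obtained from the DBI action \cite{HOS1,HOS2}. The possibility of a one-loop magnetic effect had been raised in \cite{SYB}, but to our knowledge it has not been calculated. One-loop corrections in a purely electric field were discussed for pure AdS in \cite{AM,KM}.

Our aim is to settle these questions for a whole class of backgrounds without numerical work. The class is introduced in Sec.~2. In Sec.~3 we construct the instanton, prove that it gives the lowest barrier, derive its behavior at both critical fields and compare different models. Section 4 treats magnetic fields, first in the exponent and then in the one-loop prefactor. The results and their limitations are summarized in Sec.~5.

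\section{The confining backgrounds}
Consider a Euclidean string-frame metric $g(z)(dt^2+d\vec x^{\,2})+g_{zz}(z)dz^2$, with an IR wall at $z_h$ and a probe brane at $z_0<z_h$. We define $y$ by $dy=-\sqrt{g_{zz}/g}\,dz$, so that the wall is at $y=0$ and the brane is at $y=\ell$. With $T_F$ the fundamental string tension, let $T(y)=T_Fg$ and $\Phi=\ln T$. The action of a world-sheet $\Sigma$ ending on the brane is
\begin{align}\label{action}
S[\Sigma]=S_{\rm NG}-Ea,\qquad S_{\rm NG}=\int_\Sigma T(y)\,d{\cal A},\qquad a=\int_\Sigma dt\wedge dx^1,
\end{align}
where $d{\cal A}$ is the flat area element in the coordinates $(t,\vec x,y)$. The critical fields are $E_s=T(0)$ and $E_c=T(\ell)$.

A prime denotes $d/dy$. We assume that $T$ is smooth on $[0,\ell]$ and that
\begin{align}
&\Phi'(0)=0,\qquad \Phi''(0)>0,\qquad \Phi'>0\ \text{ on }(0,\ell],\label{H1}\\
&\Phi''\geqslant0\ \text{ on }[0,\ell].\label{H2}
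\end{align}
The first line describes an ordinary confining wall. The second is not needed for the critical exponents.

For the deformed $\mathrm{AdS}_5$ models, $y=z_h-z$ and
\begin{align}
T=\frac{T_FL^2h(z)}{z^2},\qquad h=e^{\sigma z^2/2}\Big(1-\frac z{z_{IR}}\Big)^{\lambda},\qquad \Phi''=\frac2{z^2}+\sigma-\frac{\lambda}{(z_{IR}-z)^2},
\end{align}
where $z_h$ is the minimum of $T$. In GeV units, the parameters used in \cite{HHY,MSC} are
\begin{align*}
\text{Quad:}&\quad \sigma=0.22,\quad \lambda=0,\\
\text{Log:}&\quad \sigma=0,\quad \lambda=-0.272,\quad z_{IR}=2.1,\\
\text{Quad\&Log:}&\quad \sigma=-0.34,\quad \lambda=-1,\quad z_{IR}=2.54.
\end{align*}
Clearly $\Phi''>0$ in the first two cases, and in the third $\Phi''>3/2.54^2-0.34>0$.

The AdS soliton of \cite{KSY} has $T=T_FL^2/z^2$ and $dy=-dz/\sqrt f$, with $f=1-z^4/z_h^4$. Its compact directions can be ignored, since projecting them out does not increase the action. Here $\Phi''=2(1+z^4/z_h^4)/z^2>0$. Thus all four models satisfy (\ref{H1}) and (\ref{H2}).

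We shall use the background functions
\begin{align}
q_0(y)=\sqrt{T^2-E_s^2},\qquad m(y)=\int_0^yq_0\,dy .
\end{align}
By (\ref{H1}), the ratios $\Phi'/y$, $q_0/y$ and $m/y^2$ are bounded above and below by positive constants. The letter $C$ stands for positive constants that depend only on the background.

\section{Studying the Schwinger effect using the world-sheet instanton}
A rotationally symmetric world-sheet is a profile $y(r)$, with $r^2=t^2+(x^1)^2$. A dot denotes $d/dr$, and we put
\begin{align}
\dot y=\tan\theta,\qquad ds=\frac{dr}{\cos\theta},\qquad p=T\cos\theta,\qquad q=T\sin\theta .
\end{align}
The equation of motion following from $S_{\rm NG}=2\pi\int rT\,ds$ is
\begin{align}\label{eom}
\frac d{dr}(r\sin\theta)=r\Phi'\cos\theta,\qquad y(0)=c,\qquad\theta(0)=0 .
\end{align}
We call the solution with tip $c\in(0,\ell)$ a \emph{cap}. Its radius on the brane is $R$, and its Nambu--Goto action is $A$.

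Under a variation of a solution, only the endpoint term survives:
\begin{align}\label{dW}
dS_{\rm NG}=2\pi r\,(p\,dr+q\,dy).
\end{align}
A cap is therefore stationary for (\ref{action}) precisely when
\begin{align}\label{bc}
p(R)=E,\qquad\text{that is,}\qquad\cos\theta(R)=E/E_c .
\end{align}
The field $E_c$ here includes the factor $h(z_0)$. The corresponding condition in \cite{MSC} is written with the critical field of undeformed AdS, and we use (\ref{bc}) instead. The rate is $\Gamma\sim e^{-S}$, with $S=A-\pi R^2E$.

Equation (\ref{eom}) implies $\dot p=q^2/(pr)$. Two equivalent forms of this relation are
\begin{align}\label{mean}
d(rp)=T\,ds,\qquad p(r)^2=\frac2{r^2}\int_0^rr_1T^2\,dr_1 .
\end{align}
In particular, $E$ is the root mean square of the string tension over the disc $r<R$.

\subsection{Existence and uniqueness}
Written as integral equations for $\sin\theta$ and $y$, Eq.\,(\ref{eom}) is a contraction on a short interval. It thus has a unique local solution, which is smooth in $c$.

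Since $p$ increases from $T(c)$, we have $\cos\theta\geqslant c_0\equiv E_s/E_c$, so the profile remains a graph. Integrating (\ref{eom}) gives
\begin{align}\label{sinbound}
\sin\theta\geqslant\tfrac12c_0\,r\min_{[c,\ell]}\Phi' .
\end{align}
Hence the cap reaches the brane at a finite $R$ with $\theta(R)>0$, and $T(c)<E<E_c$.

Next we show that every cap approaches the wall exponentially as one moves inward:
\begin{align}\label{decay}
y(r_1)\leqslant C\,y(r)\,e^{-b(r-r_1)},\qquad 0\leqslant r_1\leqslant r\leqslant R,
\end{align}
with $b>0$ independent of $c$. The function $v=\sin\theta/y$ is positive for $r>0$ and obeys
\begin{align}
\dot v=\frac{\Phi'}y\cos\theta-\frac vr-\frac{v^2}{\cos\theta}\geqslant b_1-\frac vr-\frac{v^2}{c_0},\qquad b_1=c_0\inf\frac{\Phi'}y .
\end{align}
Choose $b$ such that $b/\ell+b^2/c_0\leqslant b_1/2$. Then $\dot v\geqslant b_1/2$ whenever $r\geqslant\ell$ and $v\leqslant b$. It follows that $\dot y/y\geqslant v\geqslant b$ for all $r\geqslant\ell+2b/b_1$. Together with the monotonicity of $y$, this proves (\ref{decay}). Inserting it in (\ref{mean}), we get
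\begin{align}\label{apriori}
0<p^2-E_s^2=\frac2{r^2}\int_0^rr_1q_0^2\,dr_1\leqslant\frac{Cy^2}r .
\end{align}

The ends of the family are now easy to find. As $c\to\ell$, we have $E\to E_c$, and (\ref{sinbound}) gives $R\to0$. Also $\dot y=q/p\leqslant q_0/E_s\leqslant Cy$, so that
\begin{align}\label{Rlog}
R\geqslant C^{-1}\ln(\ell/c).
\end{align}
As $c\to0$, therefore, $R\to\infty$, and (\ref{apriori}) gives $E\to E_s$. By continuity, a circular instanton exists if and only if $E_s<E<E_c$.

Uniqueness follows from (\ref{H2}). Let $\psi=\partial y/\partial c$ at fixed $r$. Differentiating (\ref{eom}) gives
\begin{align}
\frac d{dr}\big(rT\cos^3\theta\,\dot\psi\big)=rT\Phi''\cos\theta\,\psi,\qquad\psi(0)=1,\quad\dot\psi(0)=0,
\end{align}
and hence $\psi\geqslant1$. At fixed $y$, then, $\partial r/\partial c=-\psi p/q<0$.

Let $P=\partial p/\partial c$ at fixed $y$. We differentiate $dp/dy=\sqrt{T^2-p^2}/r$ with respect to $c$ and return to the variable $r$. The result is
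\begin{align}
\frac d{dr}(rP)=\frac{q\psi}r>0 .
\end{align}
The function $P=\partial_cp|_r-q\psi/r$ is finite at $r=0$, so $P>0$. On the brane these inequalities read $dR/dc<0$ and $dE/dc>0$.

Thus there is exactly one circular instanton for each $E\in(E_s,E_c)$, and $R(E)$ decreases strictly from $\infty$ to $0$. From (\ref{dW}),
\begin{align}\label{dS}
\frac{dA}{dR}=2\pi R\,E(R),\qquad\frac{dS}{dE}=-\pi R(E)^2 .
\end{align}
The action $S(E)$ is consequently positive, strictly decreasing and strictly convex.

\subsection{World-sheets of arbitrary shape}
We now remove the circular ansatz. We claim that every compact, oriented, piecewise smooth world-sheet ending on the brane satisfies
\begin{align}\label{iso}
S_{\rm NG}[\Sigma]\geqslant A\big(\sqrt{|a|/\pi}\big),
\end{align}
whatever its genus and number of boundaries. This plays the role that the theorem of Coleman, Glaser and Martin \cite{CGM} plays for scalar bounces. For a point particle in flat space it reduces to the isoperimetric argument recalled in \cite{BKR}. The proof combines that inequality with the Hamilton--Jacobi function, which was used for holographic Wilson loops in \cite{PT}.

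At fixed $y$, the radius of a cap decreases from $\infty$ to $0$ as $c$ runs from $0$ to $y$. Each point $(r,y)$ with $0<y\leqslant\ell$ therefore lies on exactly one cap. Let $w(a,y)$ be the Nambu--Goto action of the part of this cap inside the radius $r=\sqrt{|a|/\pi}$. By (\ref{dW}),
\begin{align}
|\partial_aw|=p,\qquad\partial_yw=q\sqrt{4\pi|a|},\qquad p^2+q^2=T^2,\qquad w(0,y)=0 .
\end{align}

It is enough to prove (\ref{iso}) for a surface made of flat triangles and lying in $y>0$. Indeed, $S_{\rm NG}$ and $a$ converge under fine triangulation and under the map $y\to y+\delta(\ell-y)$ with $\delta\to0$.

Let $a(y)$ be the integral of $dt\wedge dx^1$ over the part of $\Sigma$ below the level $y$. If no vertex lies on this level, the level set is a union of closed polygons. Let $l_j$ be its length in the $j$th triangle. Stokes' theorem and the planar isoperimetric inequality, which also holds for the signed area of a self-intersecting curve, give
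\begin{align}
\sqrt{4\pi|a(y)|}\leqslant\sum_jl_j .
\end{align}
On the $j$th triangle, let $\omega_j=dt\wedge dx^1/d{\cal A}$ and $g_j=|\nabla y|$. These involve different components of the unit tangent bivector, so $\omega_j^2+g_j^2\leqslant1$. The area of the triangle between $y$ and $y+dy$ is $l_j\,dy/g_j$. By the Cauchy--Schwarz inequality,
\begin{align}
\frac d{dy}w\big(a(y),y\big)\leqslant\sum_j\frac{l_j}{g_j}\big(p|\omega_j|+qg_j\big)\leqslant T\sum_j\frac{l_j}{g_j}.
\end{align}
The right-hand side is the action of $\Sigma$ per unit $y$. A horizontal triangle makes $w$ jump by at most $T|\Delta a|$, which does not exceed its action. Integrating from below the lowest point of $\Sigma$, where $a=0$, up to the brane proves (\ref{iso}).

There are three consequences. First, (\ref{dS}) gives $A(R)\geqslant\pi R^2E_s$. For $0\leqslant E\leqslant E_s$, no world-sheet has negative action.

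Second, for $E_s<E<E_c$, the function $A(R)-\pi R^2E$ rises from zero up to $R=R(E)$ and then falls to $-\infty$. Hence
\begin{align}\label{max}
S(E)=\max_R\big[A(R)-\pi R^2E\big].
\end{align}
By (\ref{iso}), a surface of negative action must have $a>\pi R(E)^2$. Any continuous path from a point to such a surface crosses $a=\pi R(E)^2$, where its action is at least $S(E)$. The path through the caps attains this value. The circular instanton therefore gives the lowest barrier among all paths.

Third, the instanton minimizes the action under the single constraint of fixed $a$, so it has at most one negative mode. Along the caps the second derivative of the action is $2\pi R\,dE/dR<0$. Thus it has exactly one negative mode, as a decay requires.

\subsection{Critical electric fields}
Let $\epsilon=E-E_s$, and define
\begin{align}\label{MKJ}
M=\int_0^\ell q_0\,dy,\qquad K=E_s\int_0^\ell\frac m{q_0}\,dy,\qquad J=\frac12\int_0^\ell\frac{T^2m^2}{q_0^3}\,dy .
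\end{align}
All three integrals converge. We shall show that, as $E\to E_s$,
\begin{align}\label{lower}
S=\frac{\pi M^2}{E-E_s}-2\pi K-\frac{2\pi J}M(E-E_s)+O\big((E-E_s)^2\big).
\end{align}
The leading term has the form familiar from the breaking of a thin string with massive ends \cite{MV}. The mass that enters is $M$, which is smaller than the quark mass $\int_0^\ell T\,dy$.

Define $\theta_0(y)$ by $T\cos\theta_0=E_s$, so that $T\sin\theta_0=q_0$. On a cap we introduce the measure
\begin{align}\label{dN}
dN=(T-E_s\cos\theta)\,ds=q_0\,dy+T\big[1-\cos(\theta_0-\theta)\big]ds,
\end{align}
and let $N$ be its total. By (\ref{mean}), $N=R\epsilon$. Moreover $A-\pi R^2E_s=2\pi\int r\,dN$, and so we have the exact formula
\begin{align}\label{exact}
S=\frac{\pi N^2}\epsilon-2\pi\int(R-r)\,dN .
\end{align}
As $\epsilon\to0$, the inequality $T(c)<E$ forces $c\to0$, and (\ref{Rlog}) gives $R\to\infty$.

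The following estimates hold for large $r$, uniformly in $c$. Since $q_0^2-q^2=p^2-E_s^2$, Eq.\,(\ref{apriori}) gives $q=q_0[1+O(1/r)]$ and $p=E_s[1+O(1/r)]$. Hence
\begin{align}\label{dr}
dr=\frac{E_s}{q_0}\big[1+O(1/r)\big]dy .
\end{align}
We insert this back into the integral in (\ref{apriori}). By (\ref{decay}), the range $r_1<r/2$ contributes $O(y^2e^{-br})$, and replacing the factor $r_1$ by $r$ changes the result by $O(y^2/r^2)$. We obtain
\begin{align}
p-E_s=\frac{m(y)}r\big[1+O(1/r)\big],\qquad\theta_0-\theta=\frac m{q_0r}\big[1+O(1/r)\big].
\end{align}
The second relation follows from the first and $T(\cos\theta-\cos\theta_0)=p-E_s$.

For $r>R/2$, the last term of (\ref{dN}) is thus
\begin{align}
\frac{T^2m^2}{2q_0^3r^2}\big[1+O(1/R)\big]dy .
\end{align}
For $r<R/2$, the quantities $y$, $\theta$ and $\theta_0$ are exponentially small in $R$, and this region can be dropped. Equation (\ref{decay}) also gives $R-r\leqslant b^{-1}\ln(C\ell/y)$, which is integrable in $y$. We may therefore replace $r^{-2}$ by $R^{-2}$ with an integrated error $O(R^{-3})$. This yields
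\begin{align}\label{N}
N=M+\frac J{R^2}+O(R^{-3}).
\end{align}
An integration by parts, followed by (\ref{dr}), gives
\begin{align}
\int(R-r)\,dN=\int_0^R\big[m(y)-m(c)\big]dr+O(R^{-2})=K+O(R^{-1}).
\end{align}
With $R=N/\epsilon$, Eq.\,(\ref{exact}) becomes $S=\pi M^2/\epsilon-2\pi K+O(\epsilon)$. Up to this point only (\ref{H1}) has been used, so this holds for every circular instanton even when (\ref{H2}) fails. Finally, (\ref{N}) gives
\begin{align}\label{R2}
R^2=\frac{M^2}{\epsilon^2}+\frac{2J}M+O(\epsilon),
\end{align}
and integrating (\ref{dS}) proves (\ref{lower}).

The pole also bounds the action at all fields. Consider the trial profile $r=R-\int_y^\ell E_s\,dy/q_0$, followed inward until it meets the axis. It has $\theta=\theta_0$, so its Nambu--Goto action is $\pi R^2E_s+2\pi\int rq_0\,dy\leqslant\pi R^2E_s+2\pi RM$. Equations (\ref{iso}) and (\ref{max}) then give
\begin{align}\label{bound}
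S(E)\leqslant\frac{\pi M^2}{E-E_s},\qquad E_s<E<E_c .
\end{align}

We turn to $E\to E_c$. By (\ref{apriori}), $R$ stays bounded, and by (\ref{Rlog}), $c$ stays away from zero. Since $\sin\theta(R)\to0$, Eq.\,(\ref{sinbound}) shows that $R\to0$. Writing $\Phi'_\ell=\Phi'(\ell)$, we find from (\ref{eom}) and (\ref{bc})
\begin{align}
\theta=\tfrac12\Phi_\ell'r+O(R^3),\quad\ell-y=\tfrac14\Phi_\ell'(R^2-r^2)+O(R^4),\quad\frac E{E_c}=1-\tfrac18\Phi_\ell'^2R^2+O(R^4).
\end{align}
Hence $S=2\pi\int r(T/\cos\theta-E)\,dr=\pi E_c\Phi_\ell'^2R^4/16+O(R^6)$, or
\begin{align}\label{upper}
S=\frac{4\pi(E_c-E)^2}{E_c\,\Phi_\ell'^2}+O\big((E_c-E)^3\big).
\end{align}
We conclude that $\gamma_s=1$ and $\gamma_c=2$ in every background obeying (\ref{H1}).

These results can be compared with the fits of \cite{KSY}. For the soliton, $m=T_FL^2(1/z-1/z_h)$. With $\alpha=E/E_c$ and $\alpha_s=z_0^2/z_h^2$, our formulas become
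\begin{align}
\frac S{\pi T_FL^2}&=\frac{(1-\sqrt{\alpha_s})^2}{\alpha-\alpha_s}-2\int_{\sqrt{\alpha_s}}^1\frac{u\,du}{(1+u)(1+u^2)}+O(\alpha-\alpha_s),\\
\frac S{\pi T_FL^2}&=\frac{(1-\alpha)^2}{1-\alpha_s^2}+O\big((1-\alpha)^3\big).
\end{align}
By (\ref{R2}), the electric term alone is
\begin{align}
-\pi R^2E=-\pi T_FL^2\,\frac{(1-\sqrt{\alpha_s})^2\,\alpha}{(\alpha-\alpha_s)^2}+O(1).
\end{align}
This is exactly the form and coefficient extracted numerically in Eqs.\,(13) and (14) of \cite{KSY}. However, the Nambu--Goto term cancels this double pole for every $\alpha_s$. The residual double pole reported there for $\alpha_s\lesssim0.4$ is excluded by (\ref{bound}), and its suggested disappearance at larger $\alpha_s$ does not signal a transition.

\subsection{Comparison of the deformation functions}
Regard $T$ as a function of the depth $u=\ell-y$ below the brane, and extend it beyond the wall by the constant $E_s$. Call the resulting nonincreasing function $\bar T(u)$. Suppose that two models satisfy $\bar T_1\leqslant\bar T_2$ everywhere and $\bar T_1(0)<\bar T_2(0)$.

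Take a cap of the second model, place it in the first, and flatten onto the wall any part that lies beyond it. The action strictly decreases, so (\ref{iso}) gives $A_1(R)<A_2(R)$. By (\ref{max}),
\begin{align}
S_1(E)<S_2(E)
\end{align}
wherever both instantons exist.

We apply this to the three models of Sec.~2 with a common $z_0$. For $x=z/2.1\in(0,1)$,
\begin{align}
\ln h_{\rm Log}>0.272\Big(x+\frac{x^2}2+\frac{x^3}3\Big)\geqslant0.272\cdot\frac{11}6x^2>0.11z^2=\ln h_{\rm Quad}.
\end{align}
Thus $\bar T_{\rm Quad}<\bar T_{\rm Log}$ up to the wall of the logarithmic model. Beyond that wall the inequality persists by monotonicity.

This wall lies at $z_h=4.2/2.272<1.85$. Up to this point, convexity of $\ln h_{\rm Log}$ gives $\ln h_{\rm Log}\leqslant0.313z$. On the other hand, four terms of the series for the logarithm give
\begin{align}
\ln h_{\rm Quad\&Log}\geqslant z\,\big(0.3937-0.0925z+0.0203z^2+0.006z^3\big)>0.32z,\qquad0<z\leqslant2 .
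\end{align}
The last step follows by bounding the convex cubic by its tangent at $z=1.4$. The wall of the mixed model lies beyond $1.85$, since its $T$ is still decreasing there. Past the logarithmic wall it suffices to compare the values of $E_s$, which are $0.218$ and $0.248\ \mathrm{GeV}^2$ in the normalization of \cite{MSC}. Hence $\bar T_{\rm Log}<\bar T_{\rm Quad\&Log}$, and
\begin{align}\label{order}
S_{\rm Quad}<S_{\rm Log}<S_{\rm Quad\&Log}.
\end{align}
The ordering observed in \cite{MSC} at $z_0=0.5\ \mathrm{GeV}^{-1}$ therefore holds for every brane position and every field at which the instantons exist.

\section{Pair production rate in magnetic fields}
We now assume four-dimensional Lorentz invariance, as in the deformed $\mathrm{AdS}_5$ models. Following \cite{SYB}, we pass to the frame in which the fields are parallel, with magnitudes ${\cal E}$ and ${\cal B}$. The rate per unit four-volume is a scalar, so it depends only on these invariants. They obey ${\cal E}^2-{\cal B}^2=E^2-B_\parallel^2-B_\perp^2$ and ${\cal E}{\cal B}=EB_\parallel$. For ${\cal E}>0$ this gives
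\begin{align}\label{inv}
E^2={\cal E}^2\Big(1+\frac{B_\perp^2}{{\cal E}^2+B_\parallel^2}\Big).
\end{align}
The Euclidean action is (\ref{action}) with $E\to{\cal E}$, plus the phase $i{\cal B}\int dx^2\wedge dx^3$. The caps remain solutions, and the bounds of Sec.~3.2 apply to the real part of the action.

\subsection{The exponent}
The right-hand side of (\ref{inv}) increases with ${\cal E}$ and $B_\perp^2$. When $B_\perp\neq0$, it decreases with $B_\parallel^2$. Since $S({\cal E})$ is strictly decreasing, the exponent grows strictly with $B_\perp^2$. For $B_\perp\neq0$ it falls strictly with $B_\parallel^2$, and tends to $S(E)$ as $B_\parallel\to\infty$. This proves the magnetic behavior of the exponent found in \cite{MSC} for the whole class of backgrounds.

Let $E_s^B$ and $E_c^B$ be the values of $E$ at ${\cal E}=E_s$ and ${\cal E}=E_c$. Let $\rho_s$ and $\rho_c$ be the corresponding values of
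\begin{align}
\rho=\frac{\partial E}{\partial{\cal E}}=\frac{\cal E}E\Big[1+\frac{B_\perp^2B_\parallel^2}{({\cal E}^2+B_\parallel^2)^2}\Big].
\end{align}
Near the two critical fields, Eqs.\,(\ref{lower}) and (\ref{upper}) give, respectively,
\begin{align}
S\simeq\frac{\pi M^2\rho_s}{E-E_s^B},\qquad S\simeq\frac{4\pi(E_c^B-E)^2}{\rho_c^2E_c\Phi_\ell'^2}.
\end{align}
Magnetic fields thus change the amplitudes but not the critical exponents.

\subsection{The one-loop prefactor}
The field ${\cal B}$ drops out of the exponent because the instanton lies at $\xi\equiv x^2+ix^3=0$. It does couple to the fluctuations of $\xi$. By rotational symmetry in the $x^2$--$x^3$ plane, these decouple from all other fluctuations at quadratic order. Their action is
\begin{align}
S_2=\frac12\int T|\nabla\xi|^2d{\cal A}+i{\cal B}\int dx^2\wedge dx^3 .
\end{align}
In the ratio
\begin{align}
D=\frac{\Gamma({\cal E},{\cal B})}{\Gamma({\cal E},0)}
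\end{align}
all other determinants cancel, as do the contributions of the zero modes and the negative mode. We compute $D$ at Gaussian order.

Write the boundary value of $\xi$ as $\sum_n\xi_ne^{in\phi}$, where $\phi$ is the polar angle. Split $\xi$ into the solution of $\nabla\cdot(T\nabla\xi)=0$ with this boundary value and a part that vanishes on the boundary. The second part decouples and does not see ${\cal B}$.

With $d\tau=ds/r$, the regular radial functions obey $\partial_\tau(T\partial_\tau f_n)=n^2Tf_n$. For $n\geqslant1$ they are positive and increasing. The positive quantity $\Lambda_n=T\partial_\tau f_n/(nf_n)$ then satisfies
\begin{align}\label{riccati}
\partial_\tau\Lambda_n=\frac nT\big(T^2-\Lambda_n^2\big),\qquad\Lambda_n\to T(c)\ \text{ at the tip}.
\end{align}
For example, $f_1=r$ and $\Lambda_1=p$. In terms of the values of $\Lambda_n$ on the brane, the first part of $\xi$ has the action
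\begin{align}
S_2=\pi\sum_{n\neq0}\big(|n|\Lambda_{|n|}+in{\cal B}\big)|\xi_n|^2 .
\end{align}
Integrating over $\xi_n$ and $\xi_{-n}$ gives the unrenormalized ratio
\begin{align}\label{product}
D_{\rm bare}=\prod_{n\geqslant1}\Big(1+\frac{{\cal B}^2}{\Lambda_n^2}\Big)^{-1}.
\end{align}

To renormalize it we need the behavior at large $n$. Put $\eta=1-\Lambda_n/T$ and $k=\frac12\partial_\tau\Phi=\frac12r\Phi'\sin\theta$. Equation (\ref{riccati}) becomes
\begin{align}
\partial_\tau\eta+\big[2k+n(2-\eta)\big]\eta=2k .
\end{align}
The bracket exceeds $n$, and $\eta$ vanishes at the tip. Therefore $0\leqslant\eta\leqslant2k_*/n$, where $k_*=\max k$. Furthermore,
\begin{align}
(\partial_\tau+2n)\Big(\eta-\frac kn\Big)=\eta(n\eta-2k)-\frac{\partial_\tau k}n .
\end{align}
Integrating from the tip, we find for the value $\eta_n$ on the brane
\begin{align}\label{etabound}
\Big|\eta_n-\frac\kappa n\Big|\leqslant\frac{4k_*^2+\max|\partial_\tau k|}{2n^2},\qquad\kappa=\tfrac12R\,\Phi_\ell'\sin\theta(R).
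\end{align}
With $\beta={\cal B}/E_c$, it follows that
\begin{align}
\ln\Big(1+\frac{{\cal B}^2}{\Lambda_n^2}\Big)=\ln(1+\beta^2)+\frac\nu n+O(n^{-2}),\qquad\nu=\frac{2\kappa\beta^2}{1+\beta^2}.
\end{align}

We regulate the sum with a cutoff $\Omega$ on the momentum $n/R$ along the boundary. That is, we insert a weight $\chi(n/\Omega R)$, where $\chi$ is smooth and compactly supported and $\chi(0)=1$. As $\Omega\to\infty$,
\begin{align}
\sum_{n\geqslant1}\chi=c_1\Omega R-\frac12+o(1),\qquad\sum_{n\geqslant1}\frac\chi n=\ln(\Omega R)+\gamma_{\rm E}+c_2+o(1).
\end{align}
Here $\gamma_{\rm E}$ is Euler's constant, and only $c_1$ and $c_2$ depend on $\chi$. For any scale $\mu$ we obtain
\begin{align}\label{div}
\ln D_{\rm bare}=-c_1\Omega R\ln(1+\beta^2)-\nu\big[\ln(\Omega/\mu)+c_2\big]+\ln D+o(1),
\end{align}
where the finite part is
\begin{align}\label{D}
\ln D=\frac12\ln(1+\beta^2)-\nu\big[\ln(\mu R)+\gamma_{\rm E}\big]-\sum_{n\geqslant1}\Big[\ln\frac{1+{\cal B}^2/\Lambda_n^2}{1+\beta^2}-\frac\nu n\Big].
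\end{align}

Both divergences in (\ref{div}) are local. The first is proportional to the length of the boundary and renormalizes the mass of the endpoint. For the second, Eq.\,(\ref{dW}) gives $\partial S/\partial\ell=2\pi RE_c\sin\theta(R)$, so that
\begin{align}
\nu=\frac{\Phi_\ell'\,\beta^2}{2\pi E_c(1+\beta^2)}\,\frac{\partial S}{\partial\ell}.
\end{align}
It is thus absorbed by a shift of the brane position. Both counterterms depend on ${\cal B}$ but not on ${\cal E}$. Their finite parts can change $\ln D$ only by
\begin{align}\label{scheme}
a_1({\cal B})\,R+a_2({\cal B})\,R\sin\theta(R).
\end{align}

Now let ${\cal E}\to E_c$. By Sec.~3.3, $R\to0$, and both $k$ and $\partial_\tau k$ are $O(R^2)$. By (\ref{etabound}), the sum in (\ref{D}) is $O(R^2)$, while the middle term is $O(R^2\ln R)$. The ambiguity (\ref{scheme}) vanishes as well. We arrive at
\begin{align}\label{DBI}
\lim_{{\cal E}\to E_c}\frac{\Gamma({\cal E},{\cal B})}{\Gamma({\cal E},0)}=\sqrt{1+\frac{{\cal B}^2}{E_c^2}} .
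\end{align}
This limit is independent of the warp factor, of the cutoff profile and of the finite parts of the two counterterms. The semiclassical limit is taken first, so that $S\gg1$ as $E_c$ is approached. The square root arises by the mechanism through which Fradkin and Tseytlin obtained the Born--Infeld action from the disc in flat space \cite{FT}.

For $B_\perp=0$ we have ${\cal E}=E$ and ${\cal B}=B_\parallel$. A purely parallel field therefore enhances the rate when $E$ is close enough to $E_c$. The DBI Lagrangian of the same probe brane is proportional to $\sqrt{(E_c^2-E^2)(E_c^2+B_\parallel^2)}$. Above $E_c$, the parallel field multiplies its imaginary part by exactly the factor (\ref{DBI}). The string description below $E_c$ and the brane description above it thus give the same magnetic enhancement where they meet.

A further check is provided by pure AdS, where (\ref{D}) can be summed. The caps are hemispheres, on which $T\propto\cos^{-2}\theta$ and $d\tau=d\theta/\sin\theta$. Substitution shows that (\ref{riccati}) is solved by
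\begin{align}
\Lambda_n=T\cos\theta\,\frac{n+\cos\theta}{1+n\cos\theta}.
\end{align}
With $\alpha={\cal E}/E_c$, we have $\kappa=(1-\alpha^2)/\alpha$ and $R=z_0\sqrt{1-\alpha^2}/\alpha$. On the brane,
\begin{align}
1+\frac{{\cal B}^2}{\Lambda_n^2}=(1+\beta^2)\frac{|n+\zeta|^2}{(n+\alpha)^2},\qquad\zeta=\frac{\alpha+i\beta/\alpha}{1+i\beta}.
\end{align}
Euler's product for the gamma function, which we write as a factorial, then gives
\begin{align}\label{ads}
D=\sqrt{1+\beta^2}\;(\mu R)^{-\nu}\,\frac{|\zeta!|^2}{(\alpha!)^2}.
\end{align}
As $\alpha\to1$ this reduces to (\ref{DBI}). As $\alpha\to0$ at fixed ${\cal B}/{\cal E}$, we have $\nu\ln R\to0$ and $\zeta\to i{\cal B}/{\cal E}$, and hence
\begin{align}
D\to\frac{\pi{\cal B}/{\cal E}}{\sinh(\pi{\cal B}/{\cal E})}.
\end{align}
This is the known Landau-level factor of scalar QED \cite{KP}, as expected for a string with spinless ends. Equation (\ref{ads}) thus interpolates between the field-theory result at weak fields and the DBI result at the critical field.

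\section{Summary and conclusion}
We have analyzed the holographic Schwinger effect for all confining warp factors with a convex logarithm. Between the two critical fields the circular instanton exists, is unique and has one negative mode. It gives the lowest barrier among world-sheets of any shape.

The action obeys the bound (\ref{bound}) at all such fields and has the expansions (\ref{lower}) and (\ref{upper}) at the two ends. The exponents $\gamma_s=1$ and $\gamma_c=2$ require only an ordinary confining wall. This establishes the universality proposed in \cite{KSY} and corrects the value of $\gamma_s$ given there. The ordering of the three deformed models and the magnetic dependence of the exponent, found numerically in \cite{MSC}, now follow from general inequalities.

The conclusion of \cite{MSC} that magnetic fields cannot raise the rate holds for the exponent but fails for the rate itself. A parallel field enters through the factor (\ref{D}). Near $E_c$ this factor exceeds one and coincides with the DBI enhancement of the probe brane.

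The one-loop result has some limitations. It refers to the Nambu--Goto string, and world-sheet fermions or endpoint spin would add their own magnetic factors. Away from $E_c$ it depends on the two renormalization constants in (\ref{scheme}), which a bottom-up model must take as input. We have calculated the magnetic dependence of the prefactor and not its overall normalization. Finally, the tunneling regime $E<E_c$ does not overlap with the supercritical regime described by the flavor-brane calculations \cite{HOS1,HOS2}, so our quantitative comparison with the DBI action is restricted to the critical field.

\end{document}
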